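\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question}{Question}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\length}{\lambda}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
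\newcommand{\bE}{{\mathbf E}}

\begin{document}

\title[A dimension-free gap for the Hilbert-Kunz multiplicity]
{A dimension-free gap for the Hilbert-Kunz multiplicity of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete intersection of characteristic $p>0$ with Hilbert-Kunz
multiplicity less than $12/11$ has canonical singularities, whatever its dimension and
codimension, and that it is $F$-regular if $p$ is large in terms of the dimension. For
hypersurfaces the constant improves to $3/2$ in the first statement, and to any number
less than $3/2$ in the second.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring of dimension $d$ and prime characteristic $p$.
The letter $q$ stands for a power of $p$, the ideal $\fm^{[q]}$ is generated by the $q$th
powers of the elements of $\fm$, and $\length(-)$ is length. A ring is called
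\emph{$F$-regular} if all ideals in all of its localizations are tightly closed. An
$F$-regular ring is in particular $F$-rational.

\begin{Definition}
The \emph{Hilbert-Kunz multiplicity} of $R$ is
$$\e_{HK}(R)=\lim_{q\to\infty}\frac{\length(R/\fm^{[q]})}{q^d}.$$
\end{Definition}

The limit exists by \cite{Mo}, and it lies between $\e(R)/d!$ and $\e(R)$, where $\e(R)$
is the Hilbert-Samuel multiplicity. Watanabe and Yoshida proved that an unmixed ring is
regular exactly when $\e_{HK}(R)=1$ \cite{WY1}. They conjectured that, for $p>2$, the next
value in dimension $d$ is that of the quadric $x_0^2+\cdots+x_d^2=0$ \cite{WY3}. Enescu and
Shimomoto \cite{ES} established the conjectured inequality for complete intersections, by
deforming the equations. Castillo-Rey \cite{CR} proved the strong form of the conjecture
for the same class of rings.

As $p\to\infty$, the value for the quadric tends to $1$ plus the $d$th Taylor coefficient
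of $\sec x+\tan x$ \cite{GM}, and this coefficient decays like $(2/\pi)^d$. So in high
dimension there are singular rings with $\e_{HK}$ extremely close to $1$, and one wants to
know how bad such singularities can be. Blickle and Enescu \cite{BE} showed that an unmixed
ring with
$$\e_{HK}(R)<1+\max\{1/d!,\ 1/\e(R)\}$$
is $F$-rational, and Aberbach and Enescu \cite{AE} showed that it is Gorenstein and
$F$-regular. Further estimates are in \cite{JNSWY}. These thresholds tend to $1$ as the
dimension and the multiplicity grow. In dimension two the best threshold is $2$
\cite{WY2,BE}; see \cite{WY3} for dimension three. This suggests the following.

\begin{Question}
Is there a constant $\eta>1$, independent of the dimension, such that every unmixed local
ring with $\e_{HK}(R)<\eta$ is $F$-rational? Can one take $\eta=2$?
\end{Question}

One cannot take $\eta>2$, since the double point $x^2+y^3+z^7=0$ is neither $F$-rational
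nor canonical. We show that an absolute constant exists for complete intersections, in the
following sense.

\begin{MainTheorem}
\mbox{}
\begin{enumerate}
\item Let $X$ be a connected local complete intersection of finite type over an
algebraically closed field of characteristic $p>0$. If $\e_{HK}(\mathcal O_{X,x})<12/11$
for every closed point $x$, then $X$ is normal, it has canonical singularities, and all
its jet schemes are irreducible.
\item For every $d$ there is an integer $p_0(d)$ such that every complete intersection
local ring $R$ of dimension $d$ and characteristic $p\ge p_0(d)$ with $\e_{HK}(R)<12/11$
is $F$-regular.
\item For hypersurfaces, $12/11$ can be replaced by $3/2$ in $(1)$. It can be replaced by
any $\eta<3/2$ in $(2)$, with $p_0$ depending on $d$ and $\eta$.
\end{enumerate}
\end{MainTheorem}

The Hilbert-Kunz multiplicity is upper semi-continuous \cite{Smi}, so the hypothesis of
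(1) holds near any point at which it holds. Part (2) also gives a criterion for a complex
complete intersection to have rational singularities (Corollary~\ref{charzero}).

The theorem does not settle the Question in full. We do not reach the constant $2$, the
number $p_0(d)$ is not effective, and we do not treat rings that are not complete
intersections. We return to these points in Section~\ref{general}.

As in \cite{ES}, we place the singularity in a one-parameter family. Here the family comes
from moving the base point along an arc. By Musta\c t\u a's work \cite{Mu1}, a
non-canonical singularity carries a large family of jets. In Section~\ref{dil} we turn
such a family into a chain of dilatations, as in N\'eron's smoothening process
\cite[Chapter 3]{BLR}. Each dilatation changes the Frobenius neighborhood of the arc by a
diagonal matrix whose exponents are distributed like a sum of independent uniform random
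variables. Sections~\ref{hyp} and~\ref{ci} compare the concentration of these sums with
the shifts produced by the equations. The dimension does not enter this comparison.
Section~\ref{freg} passes from jets to $F$-regularity.

We record here the results that we use without proof. Write $X_N$ for the scheme of
\emph{jets of length $N$} of a $k$-scheme $X$, that is, of morphisms
$\Spec k[t]/(t^N)\to X$. The map $\pi_N\colon X_N\to X$ sends a jet $\gamma$ to its
\emph{center} $\gamma(0)$. For an ideal $\fb\subseteq\fm=(x_1,\dots,x_n)$ of a polynomial
ring of characteristic $p$, the $F$-pure threshold is
$\fpt(\fb)=\lim_q\max\{a:\fb^a\not\subseteq\fm^{[q]}\}/q$.

\begin{Proposition}[Kunz, \cite{K}]\label{kunz}
If $R$ is Cohen-Macaulay, then $\e_{HK}(R_P)\le\e_{HK}(R)$ for every prime $P$. If
$R\to R'$ is flat and local and $\fm R'$ is the maximal ideal, then
$\e_{HK}(R')=\e_{HK}(R)$.
\end{Proposition}

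\begin{Theorem}\label{quoted}
\mbox{}
\begin{enumerate}
\item {\rm (Ishii-Reguera, \cite{IR}.)} Let $X$ be a normal local complete intersection
variety of dimension $d$ over an algebraically closed field of any characteristic. A prime
divisor over $X$ with center $Z\subseteq\Sing X$ has log discrepancy at least
$\inf_{N\ge1}\,(Nd-\dim\pi_N^{-1}(Z))$.
\item {\rm (Musta\c t\u a, \cite{Mu2}.)} Let $\fb$ be a nonzero proper ideal of a
polynomial ring in $n$ variables over a field of characteristic $0$. For all sufficiently
divisible $N$, the scheme $V(\fb)_N$ has codimension $N\lct(\fb)$ in $(\mathbf A^n)_N$.
\item {\rm (Hara-Yoshida, \cite[Theorem 6.8]{HY}.)} Let $B\supseteq\mathbf Z$ be a
finitely generated domain and let $\fb\subseteq B[x_1,\dots,x_n]$ be an ideal with
$(x)^\nu\subseteq\fb\subseteq(x)$. If the log canonical threshold of $\fb$ over the
fraction field of $B$ exceeds a rational number $\theta$, then $\fpt(\fb_s)\ge\theta$ for
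all closed points $s$ in a dense open subset of $\Spec B$.
\end{enumerate}
\end{Theorem}

\section{Jets and dilatations}\label{dil}

In Sections~\ref{dil}--\ref{ci}, $k$ is an algebraically closed field of characteristic
$p$. We put $V=k[[t]]$, $K=k((t))$ and $V_N=k[t]/(t^N)$.

\begin{Definition}
A \emph{system} is a tuple $F=(F_1,\dots,F_c)$ of elements of the ideal $(x)$ of
$V[[x_1,\dots,x_n]]$ whose Jacobian matrix at $x=0$ has rank $c$ over $K$. We denote by
$j_1(F)\le\dots\le j_c(F)$ the valuations of the elementary divisors of this matrix. Their
sum $J(F)$ is the least valuation of a maximal minor.
\end{Definition}

A \emph{change of coordinates} is a $V$-automorphism of $V[[x]]$ preserving $(x)$. We use
two more operations that turn a system $F$ into a system $F'$.

\smallskip
\emph{Elimination.} If some $F_i$ equals $x_n$, delete it and set $x_n=0$ in the other
entries. This removes one zero from the list of the $j_i$.

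\smallskip
\emph{Dilatation of codimension $r\ge0$.} Suppose that $c\ge1$, that $x=(y,z)$ with
$y=(y_1,\dots,y_r)$, and that every $F_i$ lies in $(t,y)^2$. Put $F'=t^{-2}F(ty,z)$. Then
$t^2$ times the Jacobian matrix of $F'$ at $0$ is the product of the Jacobian matrix of
$F$ at $0$ and a diagonal matrix over $V$. Hence
\begin{equation}\label{jdrop}
j_i(F)\le j_i(F')+2\qquad\text{for all }i.
\end{equation}

\begin{Definition}
A \emph{chain} is a finite sequence of changes of coordinates, eliminations and
dilatations. Its \emph{type} is the pair $(r,s)$, where $r$ is the sum of the codimensions
of its dilatations, and $s$ is the sum, over its dilatations, of the number of entries of
the system being dilated.
\end{Definition}

Let $\cU$ be a smooth affine $V_N$-scheme of relative dimension $n$. Its sections are the
points of a smooth $k$-scheme $\cU(V_N)$ of dimension $nN$, the Weil restriction. Let
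$G=(G_1,\dots,G_c)$ be regular functions on $\cU$ that vanish along a section $\gamma$. We
call a system $F$ a \emph{model of $G$ along $\gamma$} if there is an isomorphism of
$V_N$-algebras $V_N[[x]]\cong\widehat{\mathcal O}_{\cU,\gamma(0)}$ which takes $(x)$ to
the ideal of $\gamma$ and $F\bmod t^N$ to $G$. When $N=0$ we agree that $\cU(V_0)$ is a
point and that every system with $c$ entries is a model.

The next lemma is a form of N\'eron's smoothening process in which we keep track of
codimensions.

\begin{Lemma}\label{neron}
Let $N\ge0$ be even and let $W\subseteq\cU(V_N)$ be an irreducible closed subset on which
$G$ vanishes. For all $\gamma$ in a dense open subset of $W$, every model $F$ of $G$ along
$\gamma$ is the start of a chain whose type $(r,s)$ satisfies
$$r\le 2s+\codim W-cN\qquad\text{and}\qquad\sum_{i=1}^c\min\{j_i(F),N\}\le 2s.$$
\end{Lemma}

\begin{proof}
We use induction on $N+c$. If $N=0$ or $c=0$, the empty chain works. Otherwise, let $U$ be
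the special fiber of $\cU$ and let $Y\subseteq U$ be the closure of the set of centers of
the elements of $W$. We are free to replace $\cU$ by an affine open subset that meets $Y$.

Suppose first that the differential of some $G_i|_U$ is nonzero at a point of $Y$. After
shrinking, $\cU'=\{G_i=0\}$ is smooth over $V_N$. The set $W$ lies in $\cU'(V_N)$, with
codimension $\codim W-N$. If $F$ is a model along $\gamma$, then $F_i$ can be taken as a
coordinate. Eliminating it gives a model of the restriction of the other $c-1$ functions
to $\cU'$, and the induction hypothesis gives the claim.

Suppose now that the differentials of all $G_i|_U$ vanish on $Y$. Let $r_0$ be the
codimension of $Y$ in $U$. After shrinking, there are \'etale coordinates $(y,z)$ on $\cU$
such that $Y$ is defined by $t=y_1=\dots=y_{r_0}=0$. They give an identification
$\cU=U\times\Spec V_N$ with $y,z\in\mathcal O(U)$. Lift $G_i$ to
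$G_{i0}+tG_{i1}+\cdots\in\mathcal O(U)[t]$. The function $G_{i0}$ and its differential
vanish on $Y$, so $G_{i0}\in(y)^2$. Evaluating $G_i$ on $\gamma\in W$ modulo $t^2$ now
shows that $G_{i1}$ vanishes at $\gamma(0)$. Hence $G_{i1}\in(y)$, and $G_i\in(t,y)^2$.

The algebra $\mathcal O(U)[t][y']/(y-ty')$ is smooth over $k[t]$, with \'etale coordinates
$(y',z)$, and in it $G=t^2G'$. Let $\cU'$ be its spectrum modulo $t^{N-2}$. Each
$\gamma\in W$ determines a section $\gamma'\in\cU'(V_{N-2})$ by
$y'(\gamma')=y(\gamma)/t$, and $G'$ vanishes along $\gamma'$. Let $W'$ be the closure of
the set of these sections. We claim that
$$\codim W'\le\codim W-r_0.$$
For $N=2$ this holds because $W$ lies over $Y$. For $N\ge4$, the section $\gamma'$
determines $\gamma(0)$, $y(\gamma)\bmod t^{N-1}$ and $z(\gamma)\bmod t^{N-2}$. So the
fibers of $W\to W'$ have dimension at most $2n-r_0$, which gives the claim.

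Let $F$ be a model along $\gamma$. Take as coordinates on $V[[x]]$ lifts to $(x)$ of the
functions $y-y(\gamma)$ and $z-z(\gamma)$, and call them $y,z$ again. Since
$y(\gamma)\in(t)$ and $N\ge2$, every $F_i$ lies in $(t,y)^2$. The dilatation
$F'=t^{-2}F(ty,z)$ is a model of $G'$ along $\gamma'$. For general $\gamma$, the induction
hypothesis gives a chain of some type $(r',s')$ starting at $F'$. We obtain a chain of
type $(r,s)=(r'+r_0,\,s'+c)$ starting at $F$, and
$$r\le r_0+2s'+\codim W'-c(N-2)\le 2s+\codim W-cN.$$
Finally, \eqref{jdrop} gives $\min\{j_i(F),N\}\le\min\{j_i(F'),N-2\}+2$ for each $i$, and
the second inequality follows.
\end{proof}

The lemma will be applied in the following situation.

\begin{Definition}\label{excess}
Let $U$ be a smooth affine variety of dimension $n$, and let $X\subseteq U$ be a subscheme
of pure dimension $d=n-c$ defined by $f_1,\dots,f_c$. Let $\epsilon\ge0$. An irreducible
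closed set $W\subseteq X_N$, with $N$ even, is \emph{$\epsilon$-large} if there is an
integer $w$ with $1\le w\le N$ such that the $c\times c$ minors of the Jacobian matrix of
$f$ vanish modulo $t^w$ on $W$, and
$$\codim(W,U_N)\le cN+\epsilon w.$$
\end{Definition}

\begin{Proposition}\label{chain}
Let $W\subseteq X_N$ be $\epsilon$-large, and let $R$ be the completed local ring of $X$
at the center of a general jet of $W$. There is a system $F$ with $c$ entries such that
$R\cong k[[x_1,\dots,x_n]]/(F\bmod t)$, and a chain starting at $F$ whose type $(r,s)$
satisfies
$$1\le J(F)\le 2s\qquad\text{and}\qquad r\le 2s(1+\epsilon).$$
\end{Proposition}

\begin{proof}
Lift a general $\gamma\in W$ to an arc $\Spec V\to U$, and expand $f$ in coordinates
centered along this arc. We get $G\in V[[x]]^c$ with $G(0)\equiv0\pmod{t^N}$. Using the
Smith normal form of the Jacobian matrix of $G$ at $0$, choose a matrix $\Lambda$ over $V$
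such that
$$F=G-G(0)+t^N\Lambda x$$
is a system with all $j_i(F)\le N$. It is a model of $f$ along $\gamma$. By
Lemma~\ref{neron} there is a chain with $J(F)\le2s$ and $r\le 2s+\epsilon w$. Since
$F\equiv G\pmod{t^N}$ and $w\le N$, we have $w\le J(F)\le 2s$.
\end{proof}

\section{A dimension-free bound: the hypersurface case}\label{hyp}

Fix $q$. For a system $F$ in $n$ variables, consider the Frobenius neighborhood of the
section $x=0$,
$$A=V[[x]]/(x_1^q,\dots,x_n^q).$$
It is a free $V$-module of rank $q^n$, and changes of coordinates do not affect it. A
dilatation $y\mapsto ty$ embeds $A$ in the corresponding ring $A'$ of $F'$. We regard both
as lattices in $A_K=A\otimes_VK$, so that $F=t^2F'$.

For lattices $A\subseteq A'$, the \emph{exponents} are the valuations $a_1\le a_2\le\cdots$
of the elementary divisors of the inclusion. Note that
\begin{equation}\label{wedge}
a_1+\dots+a_\rho=\max\Big\{m:\ \textstyle\bigwedge^\rho A\subseteq t^m\bigwedge^\rho A'\Big\}.
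\end{equation}
For a dilatation of codimension $r$, the exponents are the $y$-degrees of the monomials of
$A$. So a randomly chosen exponent is a sum of $r$ independent random variables, each
uniform on $\{0,\dots,q-1\}$. Such sums are familiar in Hilbert-Kunz theory from the
graded case \cite{BC,GM}.

Write $\operatorname{dev}(A,A')=\bE\,|a-\bE a|$ for the mean deviation of a random
exponent $a$.

\begin{Lemma}\label{dev}
\mbox{}
\begin{enumerate}
\item If $A\subseteq A'\subseteq A''$, then
$\operatorname{dev}(A,A'')\le\operatorname{dev}(A,A')+\operatorname{dev}(A',A'')$.
\item For a dilatation of codimension $r$, $\operatorname{dev}(A,A')\le q(r+2)/12$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have
$$\operatorname{dev}(A,A')=\frac{2}{q^n}\max_\rho\,\big(\rho\,\bE a-(a_1+\dots+a_\rho)\big).$$
The mean $\bE a=\length(A'/A)/q^n$ is additive in towers, and $a_1+\dots+a_\rho$ is
superadditive by \eqref{wedge}.

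(2) Let $S_r$ be a sum of $r$ independent random variables, each uniform on
$[-\frac12,\frac12]$. Adding an independent copy of $S_r$ to $a-\bE a$ gives the
distribution of $qS_r$. So $\operatorname{dev}(A,A')\le q\,\bE|S_r|$ by Jensen's
inequality. We have $\bE|S_0|=0$ and $\bE|S_1|=1/4$. For $r\ge1$ the density of $S_r$ is
at most $1$, and therefore
$$\bE|S_{r+1}|-\bE|S_r|=\bE\max\{\tfrac12-|S_r|,0\}^2
\le\int_{-1/2}^{1/2}(\tfrac12-|u|)^2\,du=\frac1{12}.$$
Hence $\bE|S_r|\le(r+2)/12$ for all $r$.
\end{proof}

\begin{Theorem}\label{hypersurface}
Let $X$ be a hypersurface that carries an $\epsilon$-large set of jets $W$, and let
$(R,\fm)$ be its local ring at the center of a general jet of $W$. Then for every $q$,
$$\frac{\length(R/\fm^{[q]})}{q^d}\ge\frac{3}{2+\epsilon+6/q}.$$
\end{Theorem}

\begin{proof}
Take $F$ and a chain of type $(r,s)$ from Proposition~\ref{chain}. Since $c=1$, the chain
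contains $s\ge1$ dilatations, and no elimination precedes any of them. They give lattices
$A=A_0\subseteq A_1\subseteq\dots\subseteq A_s$ with $F\in t^{2s}A_s$. By Lemma~\ref{dev},
\begin{equation}\label{upperdev}
\operatorname{dev}(A,A_s)\le\frac{q(r+2s)}{12}\le\frac{qs(2+\epsilon)}{6}.
\end{equation}

Let $\Phi^i$ be the image of $A\cap t^iA_s$ in $\bar A=A/tA$. Its dimension is the number
of exponents of $A\subseteq A_s$ that are at least $i$. Multiplication by $F$ maps
$\Phi^i$ into $\Phi^{i+2s}$. So its rank on $\bar A$ is at most
$\dim\bar A/\Phi^i+\dim\Phi^{i+2s}$, while its cokernel is $R/\fm^{[q]}$. It follows that
a random exponent $a$ falls in any given set of $2s$ consecutive integers with probability
at most
$$\varrho=\length(R/\fm^{[q]})/q^n.$$
Thus $|a-\bE a|<js$ has probability at most $j\varrho$ for every $j\ge1$, and
$$\operatorname{dev}(A,A_s)\ge s\sum_{j\ge1}\max\{1-j\varrho,0\}
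\ge s\Big(\frac1{2\varrho}-1\Big).$$
Comparing with \eqref{upperdev} gives $q\varrho\ge3/(2+\epsilon+6/q)$. Since $n=d+1$, this
is the assertion.
\end{proof}

\section{Complete intersections}\label{ci}

For $c$ equations, $R/\fm^{[q]}$ is only about a fraction $q^{-c}$ of $A/tA$, and we do
not bound it by counting exponents in a window. Instead we measure how far $A$ is from
being free over the subalgebra generated by the equations. We bound this defect from above
by the Hilbert-Kunz function, and from below by an entropy inequality.

Let $F$ be a system with $c$ entries in $n$ variables. Put $d=n-c$, $I=(F)A$ and
$I_K=IA_K$. Every element of the maximal ideal of $A_K$ has $q$th power zero, and $F$ is
part of a minimal generating set of this ideal. Comparing dimensions, we can write
\begin{equation}\label{coords}
A_K=K[u_1,\dots,u_d,F_1,\dots,F_c]/(u_1^q,\dots,u_d^q,F_1^q,\dots,F_c^q),
\end{equation}
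with the $u_i$ and $F_i$ as variables. In particular $B=A_K/I_K$ has dimension $q^d$ over
$K$. Let $\cT$ be the $V$-torsion submodule of $A/I$.

The first lemma is a variant of the classical fact that Jacobian minors annihilate
syzygetic cohomology; compare \cite{Wa}.

\begin{Lemma}\label{torsion}
Suppose that $F\bmod t$ is a regular sequence, and let $R=k[[x]]/(F\bmod t)$. Then
$$\length(\cT)\le q\,J(F)\,\big(\length(R/\fm^{[q]})-q^d\big).$$
\end{Lemma}

\begin{proof}
The $V$-module $A/I$ has rank $q^d$, and it is minimally generated by
$\length(R/\fm^{[q]})$ elements. So it is enough to show that $t^{qJ(F)}$ kills $\cT$.

After a general $k$-linear change of coordinates, $x=(y,z)$, where $y=(y_1,\dots,y_d)$ is
a system of parameters of $R$ and $\det(\partial F/\partial z)(0)$ has valuation $J(F)$.
The elements $t,F_1,\dots,F_c,y_1^q,\dots,y_d^q$ form a system of parameters of $V[[x]]$.
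Hence
$$C=V[[x]]/(F,y_1^q,\dots,y_d^q)$$
has no $V$-torsion. Write $F\equiv Hz$ modulo $(y)$, for a square matrix $H$, and put
$\Delta=\det H$. Raising to the $q$th power gives $\sum_jH_{ij}^qz_j^q=0$ in $C$.
Therefore $\Delta^qz_j^q=0$ in $C$ for all $j$.

Now $A/I=C/(z_1^q,\dots,z_c^q)$. If $b\in C$ maps into $\cT$, then $t^m\Delta^qb=0$ for
some $m$, and so $\Delta^qb=0$. In $A$ we have $\Delta^q=\Delta(0)^q$, and this element of
$V$ has valuation $qJ(F)$.
\end{proof}

Order the multi-indices $\alpha\in\{0,\dots,q-1\}^c$ by the degree-lexicographic order
$\prec$, and put
$$\cF_\alpha=\sum_{\beta\succeq\alpha}F^\beta A_K,\qquad
\cF_\alpha^+=\sum_{\beta\succ\alpha}F^\beta A_K.$$
By \eqref{coords}, multiplication by $F^\alpha$ identifies $B$ with
$\cF_\alpha/\cF_\alpha^+$. Let $L_\alpha\subseteq B$ be the lattice that corresponds to
the image of $A\cap\cF_\alpha$. It contains $L_0$, which is the image of $A$ in $B$. For
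$\sigma\ge0$ define
$$\delta_\alpha=\length(L_\alpha/L_0),\qquad
P(\sigma)=\sum_{j=0}^{q-1}e^{-\sigma j},\qquad
E_\sigma(F)=\frac{1}{q^dP(\sigma)^c}\sum_\alpha e^{-\sigma|\alpha|}\delta_\alpha.$$

\begin{Lemma}\label{defect}
\mbox{}
\begin{enumerate}
\item $0\le E_\sigma(F)\le E_0(F)$.
\item $E_\sigma(F)$ is unchanged by changes of coordinates and by eliminations.
\item $E_0(F)\le\length(\cT)/q^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\alpha'$ be obtained from $\alpha$ by adding $1$ to the $i$th entry.
Multiplication by $F_i$ preserves $A$, and it maps $\cF_\alpha$ into $\cF_{\alpha'}$ and
$\cF^+_\alpha$ into $\cF^+_{\alpha'}$. Hence $L_\alpha\subseteq L_{\alpha'}$, and
$\delta_\alpha$ is nondecreasing in each entry of $\alpha$. Replacing the uniform
distribution of one entry by a decreasing distribution can only lower the average of such
a function. Do this for each entry in turn.

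(2) The quotient $(A\cap I_K^m)/(A\cap I_K^{m+1})$ is a lattice in
$\bigoplus_{|\alpha|=m}F^\alpha B$. The image of $I^m$ in it is
$\bigoplus_{|\alpha|=m}F^\alpha L_0$. Therefore
$$\delta(m):=\sum_{|\alpha|=m}\delta_\alpha
=\length\left(\frac{A\cap I_K^m}{I^m+(A\cap I_K^{m+1})}\right).$$
This depends only on the pair $(A,I)$, which settles changes of coordinates. For an
elimination, let $(A',I')$ be the pair attached to $F'$. Then $A=A'[x_n]/(x_n^q)$ and
$I=(I',x_n)$. Separating the powers of $x_n$ gives $\delta(m)=\sum_{j=0}^{q-1}\delta'(m-j)$.
So $\sum_me^{-\sigma m}\delta(m)=P(\sigma)\sum_me^{-\sigma m}\delta'(m)$, as required.

(3) Choose elements $b_i\in A$ that map to a basis of $L_0$. The elements $F^\alpha b_i$
form a basis of $A_K$ adapted to the filtration $\cF$. So the quotient $Q$ of $A$ by their
$V$-span has length $\sum_\alpha\delta_\alpha$. Since $F_i^q=0$, the span is stable under
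each $F_i$. Hence the $F_i$ act on $Q$, and
$$Q/(F)Q=A/(I+\textstyle\sum_iVb_i)\cong\cT.$$
The monomials $F^\alpha$ filter $Q$ by $q^c$ homomorphic images of $Q/(F)Q$. Thus
$\sum_\alpha\delta_\alpha\le q^c\length(\cT)$, and $P(0)=q$.
\end{proof}

For $\sigma>0$ put
$$D_\sigma(F)=E_0(F)-E_\sigma(F),\qquad
\kappa(\sigma)=\log\frac{\sinh(q\sigma/2)}{q\sinh(\sigma/2)}.$$
Both are nonnegative, and $\log(P(\sigma)/q)=\kappa(\sigma)-\sigma(q-1)/2$. The next
proposition is the main step of the proof. The number of variables does not appear in it.

\begin{Proposition}\label{entropy}
If $F'$ is obtained from $F$ by a dilatation of codimension $r$, then
$$D_\sigma(F)-D_\sigma(F')\ge\frac2\sigma\big(c\,\kappa(\sigma)-r\,\kappa(\sigma/2)\big).$$
\end{Proposition}

\begin{proof}
Since $F=t^2F'$, the two systems define the same filtration $\cF$ of $A_K$. Let
$i_\alpha$ be the length of the quotient of the two lattices that $A'$ and $A$ induce on
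$\cF_\alpha/\cF^+_\alpha$. Under our identification with $B$, these lattices are
$t^{-2|\alpha|}L'_\alpha$ and $L_\alpha$. With $b=\length(L_0'/L_0)$ we get
\begin{equation}\label{index}
i_\alpha=2|\alpha|q^d+b+\delta'_\alpha-\delta_\alpha.
\end{equation}
The sum of all the $i_\alpha$ is $\length(A'/A)=q^nr(q-1)/2$. Summing \eqref{index} and
dividing by $q^n$ gives
\begin{equation}\label{uniform}
\frac{r(q-1)}2=c(q-1)+\frac b{q^d}+E_0(F')-E_0(F).
\end{equation}

Let $a_1\le\dots\le a_{q^n}$ be the exponents of $A\subseteq A'$. For each $\alpha$, the
sum $\sum_{\beta\preceq\alpha}i_\beta$ is the length of the quotient of the images of $A'$
and $A$ in $A_K/\cF^+_\alpha$. If this space has dimension $\rho$, then \eqref{wedge}
shows that
\begin{equation}\label{major}
\sum_{\beta\preceq\alpha}i_\beta\ge a_1+\dots+a_\rho.
\end{equation}

Put $\omega_\alpha=e^{-\sigma|\alpha|}/(q^dP(\sigma)^c)$. Listing these numbers in the
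order $\prec$, each one $q^d$ times, gives a probability vector
$\pi_1\ge\dots\ge\pi_{q^n}$. Summation by parts and \eqref{major} give
$\sum_\alpha\omega_\alpha i_\alpha\ge\sum_l\pi_la_l$. Let
$\mu=P(\sigma)^{-1}\sum_{j=0}^{q-1}je^{-\sigma j}$. By \eqref{index},
\begin{equation}\label{tilted}
2c\mu+\frac b{q^d}+E_\sigma(F')-E_\sigma(F)\ge\sum_l\pi_la_l.
\end{equation}

Concavity of the logarithm gives Gibbs' inequality
$$\frac\sigma2\sum_l\pi_la_l\ge-\sum_l\pi_l\log\pi_l-\log\sum_le^{-\sigma a_l/2}.$$
The two sums on the right can be computed exactly:
$$-\sum_l\pi_l\log\pi_l=d\log q+c\log P(\sigma)+c\sigma\mu,\qquad
\sum_le^{-\sigma a_l/2}=q^{n-r}P(\sigma/2)^r.$$
Since $n=d+c$, we obtain
$$\sum_l\pi_la_l\ge 2c\mu-c(q-1)+\frac{r(q-1)}2
+\frac2\sigma\big(c\,\kappa(\sigma)-r\,\kappa(\sigma/2)\big).$$
Insert this in \eqref{tilted} and use \eqref{uniform}. The terms involving $\mu$ and $b$
cancel, and what remains is the assertion.
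\end{proof}

\begin{Theorem}\label{cibound}
Let $X$ be a complete intersection that carries an $\epsilon$-large set of jets $W$, and
let $(R,\fm)$ be its local ring at the center of a general jet of $W$. Then for every $q$,
$$\frac{\length(R/\fm^{[q]})}{q^d}\ge
1+\frac1{10}\left(\log\Big(q\tanh\frac5{2q}\Big)-2\epsilon\right).$$
The right-hand side tends to $1+\frac1{10}(\log\frac52-2\epsilon)$ as $q\to\infty$, and
this limit exceeds $12/11$ if $\epsilon\le1/300$.
\end{Theorem}

\begin{proof}
Take $F$ and a chain of type $(r,s)$ from Proposition~\ref{chain}. Along the chain, apply
Proposition~\ref{entropy} to the dilatations and Lemma~\ref{defect}(2) to the other steps.
At the end of the chain $D_\sigma\ge0$. Since $r\le2s(1+\epsilon)$, we get
$$D_\sigma(F)\ge\frac{2s}\sigma
\big(\kappa(\sigma)-2\kappa(\sigma/2)-2\epsilon\,\kappa(\sigma/2)\big).$$
On the other hand, Lemmas~\ref{defect} and~\ref{torsion}, together with $J(F)\le2s$, give
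$$D_\sigma(F)\le E_0(F)\le 2sq\left(\frac{\length(R/\fm^{[q]})}{q^d}-1\right).$$
Choose $\sigma=10/q$. Then
$$\kappa(\sigma)-2\kappa(\sigma/2)=\log\Big(q\tanh\frac5{2q}\,\coth\frac52\Big)
\ge\log\Big(q\tanh\frac5{2q}\Big),$$
and $\kappa(\sigma/2)\le\log(\frac25\sinh\frac52)<1$. The inequality follows on dividing
by $2sq$. For the last sentence, use $\log\frac52>0.916$.
\end{proof}

We can now prove the part of the Main Theorem that holds in every characteristic.

\begin{Theorem}\label{canonical}
Let $X$ be a connected local complete intersection of finite type over $k$, of dimension
$d$. Assume that $\e_{HK}(\mathcal O_{X,x})<12/11$ for all closed points $x$, or that $X$
is locally a hypersurface and $\e_{HK}(\mathcal O_{X,x})<3/2$ for all closed points $x$.
Then
\begin{equation}\label{jetbound}
\dim\pi_N^{-1}(\Sing X)<Nd\qquad\text{for all }N\ge1.
\end{equation}
Moreover, $X$ is normal with canonical singularities, and every $X_N$ is irreducible.
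\end{Theorem}

\begin{proof}
The inequality is local, so we may assume that $X\subseteq U$ is as in
Definition~\ref{excess}, with $c=1$ in the hypersurface case. If \eqref{jetbound} fails,
then $\pi_N^{-1}(\Sing X)$ has an irreducible component $W$ of codimension at most $cN$ in
$U_N$.

We may assume that $N$ is even. Indeed, $W$ is closed and stable under rescaling $t$, so
it contains a constant jet. Hence the jets in $X_{N+1}$ that lie over $W$ form a nonempty
set. This set is cut out by $c$ equations in the preimage of $W$ in $U_{N+1}$, so its
components have codimension at most $c(N+1)$.

For $N$ even, $W$ is $0$-large, with $w=1$. Letting $q\to\infty$ in Theorem~\ref{cibound}
or Theorem~\ref{hypersurface} contradicts the hypothesis. This proves \eqref{jetbound}.

The tangent space at a singular point has dimension at least $d+1$. So the case $N=2$
shows that $\Sing X$ has codimension at least two, and $X$ is normal by Serre's criterion.
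By Theorem~\ref{quoted}(1), every divisor with center in $\Sing X$ has log discrepancy at
least $1$. Thus $X$ is canonical. Finally, $X_N$ is locally defined by $cN$ equations in
$U_N$, so all its components have dimension at least $Nd$. By \eqref{jetbound}, each of
them meets the irreducible open set of jets over the smooth locus. Hence $X_N$ is
irreducible.
\end{proof}

\section{$F$-regularity in large characteristic}\label{freg}

To prove part (2) of the Main Theorem, we produce an $\epsilon$-large set of jets from the
failure of $F$-regularity. The first step is to differentiate Fedder's criterion, as in
\cite{F2} and \cite{BS}. For a hypersurface, the ideal $\fd$ below is the one that
Cluckers and Musta\c t\u a \cite{CM} use to detect rational singularities in
characteristic zero.

\begin{Lemma}\label{derivative}
Let $S=k[[x_1,\dots,x_n]]$, with maximal ideal $\fm$, and let
$I=(f_1,\dots,f_c)\subseteq\fm^2$ with $1\le c\le n$. Let $\fa$ be the ideal of
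$c\times c$ minors of the Jacobian matrix of $f$, and put $\fd=I+\fa^2$. If
$$\fm\,(f_1\cdots f_c)^{p-1}\subseteq\fm^{[p]},$$
then $\fd^{cp}\subseteq\fm^{[p]}$.
\end{Lemma}

\begin{proof}
We work in $S/\fm^{[p]}$, on which the derivations of $S$ act. Let $\Sigma=(0:\fm)$ be the
socle. By the Leibniz rule, a derivation maps $\Sigma$ into $(0:\fm^2)$. We claim that
$$I^{c(p-1)-j}\,\fa^{2j}\subseteq\Sigma\qquad\text{for }0\le j\le c(p-1).$$
The case $j=0$ is the hypothesis, since each $f_i^p$ is zero.

Assume the claim for some $j<c(p-1)$. Let $f^\beta$ be a monomial of degree $c(p-1)-j-1$,
let $h\in\fa^{2j}$, and let $\Delta,\Delta'$ be minors. Choose $i$ with $\beta_i\le p-2$.
By Cramer's rule there is a derivation $\partial$ with $\partial f_i=\Delta$ and
$\partial f_l=0$ for $l\ne i$. Applying it to $f_if^\beta h\in\Sigma$ gives
$$(\beta_i+1)\Delta f^\beta h+f_if^\beta\,\partial h\in(0:\fm^2).$$
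Multiply by $\Delta'\in\fm$. The result lies in $\Sigma$. So does its second term, because
$\Delta'\partial h\in\fa^{2j}$. Since $\beta_i+1$ is a unit, we get
$\Delta\Delta'f^\beta h\in\Sigma$. This proves the claim.

Thus $\fd^{c(p-1)}\subseteq\Sigma$, and $\fd^{c(p-1)+1}=0$.
\end{proof}

The second step is a uniform comparison between Frobenius powers and jets. The reduction
to a bounded family by truncation is borrowed from \cite{dFM}.

\begin{Lemma}\label{uniformjets}
Given positive integers $n,c$ and a rational number $\epsilon>0$, there is an integer
$p_0$ with the following property. Let $k$ be algebraically closed of characteristic
$p\ge p_0$, and let $\fd\subseteq\fm$ be an ideal of $k[[x_1,\dots,x_n]]$ with
$\fd^{cp}\subseteq\fm^{[p]}$. Then for some even $N>0$ there is an irreducible closed set
$W\subseteq(\mathbf A^n)_N$ of jets centered at the origin, of codimension at most
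$(c+\epsilon)N$, on which $\fd$ vanishes modulo $t^N$.
\end{Lemma}

\begin{proof}
Choose $\nu$ with $n/\nu\le\epsilon/3$, and let $\mu$ be the number of monomials of degree
at most $\nu$. Put $a(p)=cp+\lceil np/\nu\rceil$. Since $\fm^{np}\subseteq\fm^{[p]}$, the
ideal $\fb=\fd+\fm^\nu$ satisfies
\begin{equation}\label{contain}
\fb^{a(p)}\subseteq\fm^{[p]}.
\end{equation}
We may regard $\fb$ as an ideal of $k[x]$ supported at the origin.

Any ideal $\fb$ between $\fm^\nu$ and $\fm$ has at most $\mu$ generators. If it satisfies
\eqref{contain}, then
$$\fb^{(a(p)+\mu)q}\subseteq(\fb^{a(p)})^{[q]}\subseteq\fm^{[pq]}$$
for all $q$. So, once $p\ge3(\mu+1)/\epsilon$, condition \eqref{contain} implies
\begin{equation}\label{fptbound}
\fpt(\fb)\le\frac{a(p)+\mu}p\le c+\frac{2\epsilon}3.
\end{equation}

Let $\mathcal P$ be the affine space over $\mathbf Z$ of $\mu$-tuples of polynomials of
degree less than $\nu$ without constant term. A point $s\in\mathcal P$ gives the ideal
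$\fb_s$ generated by the tuple and $\fm^\nu$. Call a point $s$ of residue characteristic
$p>0$ \emph{bad} if $\fb_s$ satisfies \eqref{contain}, but $V(\fb_s)_N$ has codimension
greater than $(c+\epsilon)N$ for every even $N>0$. It is enough to show that the bad
points have bounded residue characteristic. By Noetherian induction, it is enough to show
that every integral closed subscheme $Z\subseteq\mathcal P$ that dominates
$\Spec\mathbf Z$ has a dense open subset without bad points.

Let $\theta$ be the log canonical threshold of the ideal at the generic point of $Z$.
Suppose that $\theta\le c+\epsilon$. By Theorem~\ref{quoted}(2), there is an even $N$ for
which $V(\fb_s)_N$ has codimension $\theta N$ at the generic point. Fiber dimension is a
constructible function, so the same holds on a dense open subset of $Z$.

Suppose that $\theta>c+\epsilon$. By Theorem~\ref{quoted}(3), there is a dense open subset
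$Z^\circ$ whose closed points have $\fpt(\fb_s)\ge c+\epsilon$ and residue characteristic
at least $3(\mu+1)/\epsilon$. Condition \eqref{contain} is closed on each fiber of
$Z^\circ\to\Spec\mathbf Z$. If it held at some point of $Z^\circ$, it would hold at a
closed point, contradicting \eqref{fptbound}.
\end{proof}

\begin{Theorem}\label{main}
Let $d\ge0$ and $\eta<3/2$. There is an integer $p_0$ such that the following holds for
every complete intersection local ring $R$ of dimension at most $d$ and characteristic
$p\ge p_0$. If $\e_{HK}(R)<12/11$, or if $R$ is a hypersurface and $\e_{HK}(R)\le\eta$,
then $R$ is $F$-regular.
\end{Theorem}

\begin{proof}
Assume that $R$ satisfies the hypothesis and is not $F$-regular. $F$-regularity descends
along faithfully flat maps. By Proposition~\ref{kunz}, we may therefore assume that
$$R=S/(f_1,\dots,f_c),\qquad S=k[[x_1,\dots,x_n]],\qquad f_i\in\fm^2,\qquad c\ge1,$$
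with $k$ algebraically closed, and that $R$ is not strongly $F$-regular.

We may also assume that
\begin{equation}\label{fedder}
\fm\,(f_1\cdots f_c)^{p-1}\subseteq\fm^{[p]}.
\end{equation}
If $R$ is not $F$-pure, this follows from Fedder's criterion \cite{F1}. If $R$ is
$F$-pure, its big test ideal is a proper radical ideal. This ideal is stable under all
maps $F_*R\to R$, and it commutes with localization and completion (see \cite{MP}).
Localize at one of its minimal primes and complete. This increases neither the dimension
nor $\e_{HK}$, and it preserves complete intersections and hypersurfaces. Now the maximal
ideal is stable under all maps $F_*R\to R$. By Fedder's description of these maps, this is
\eqref{fedder} for a minimal presentation. The inclusion persists when the coefficient
field is replaced by its algebraic closure.

We have $2^c\le\e(R)\le d!\,\e_{HK}(R)\le2\,d!$. So only finitely many pairs $(n,c)$ can
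occur. Fix a positive rational number $\epsilon\le1/300$ with $3/(2+\epsilon)>\eta$. Choose
$p_0$ so that Lemma~\ref{uniformjets} holds for all these pairs, with $\epsilon/2$ in place
of $\epsilon$. By Lemma~\ref{derivative}, there is an irreducible closed set $W$ of jets
of even length $N$, centered at the origin, with the following properties. The $f_i$
vanish on $W$ modulo $t^N$, the Jacobian minors vanish on $W$ modulo $t^{N/2}$, and
$\codim W\le cN+\epsilon N/2$.

Fix $q$, and approximate the $f_i$ by polynomials modulo a high power of $\fm$. If the
power is high enough, these polynomials define a complete intersection $X$ of codimension
$c$ near the origin, they generate the same ideal as the $f_i$ modulo $\fm^{[q]}$, and $W$
keeps the properties above. Thus $W\subseteq X_N$ is $\epsilon$-large, with $w=N/2$.
Theorem~\ref{cibound}, and Theorem~\ref{hypersurface} when $c=1$, give lower bounds for
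$\length(R/\fm^{[q]})/q^{\dim R}$. Letting $q\to\infty$, we find that $\e_{HK}(R)>12/11$,
and that $\e_{HK}(R)\ge3/(2+\epsilon)>\eta$ when $c=1$. This is a contradiction.
\end{proof}

Theorems~\ref{canonical} and~\ref{main} together prove the Main Theorem.

\begin{Corollary}\label{charzero}
Let $R$ be the local ring of a complex local complete intersection at a closed point.
Spread it out over a finitely generated $\mathbf Z$-algebra, and let $R_s$ be its
reduction at a closed point $s$ of the base. If $\e_{HK}(R_s)<12/11$ for a dense set of
$s$, then $R$ has rational singularities. For a hypersurface, any constant less than $3/2$
may be used.
\end{Corollary}

\begin{proof}
The set remains dense after the points of characteristic less than $p_0$ are discarded.
For the remaining points, $R_s$ is $F$-rational by Theorem~\ref{main}. The conclusion
follows from Smith's theorem that singularities of dense $F$-rational type are rational
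\cite{Sm}.
\end{proof}

\section{Remarks on the general case}\label{general}

The restriction on $p$ in Theorem~\ref{main} comes only from Lemma~\ref{uniformjets}. In
small characteristic, the failure of $F$-regularity need not produce a large set of jets.
For example, $x_1^3+\dots+x_n^3=0$ is canonical for $n\ge4$, but it is not $F$-pure when
$p=2$. For hypersurfaces, an elementary argument gives a bound that is independent of the
dimension but depends on $p$.

\begin{Proposition}
If $R$ is a hypersurface of characteristic $p$ that is not $F$-regular, then
$\e_{HK}(R)\ge1+1/p$.
\end{Proposition}

\begin{proof}
As in the proof of Theorem~\ref{main}, we may assume that $R=S/(f)$ with $f\in\fm^2$ and
$\fm f^{p-1}\subseteq\fm^{[p]}$. If $n=\dim S$ is $1$, then $\e_{HK}(R)\ge2$. Let $n\ge2$.
The ideal $(\fm^{[p]},f^{p-1})$ has colength at least $p^n-1$. Using the flatness of
Frobenius and then filtering by powers of $f$, we get
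$$q^n(p^n-1)\le\length\big(S/(\fm^{[pq]},f^{(p-1)q})\big)
\le(p-1)\,q\,\length(R/\fm^{[pq]}).$$
Divide by $(p-1)q(pq)^{n-1}$ and let $q\to\infty$.
\end{proof}

So if a sequence of hypersurfaces that are not $F$-regular had $\e_{HK}\to1$, then its
characteristics would tend to infinity while eventually staying below $p_0(d)$. By
Theorem~\ref{canonical}, its members of finite type over an algebraically closed field
would eventually be canonical. We do not know how to exclude such a sequence.

The best constant in each part of the Main Theorem is at most $2$. In the hypersurface
case, the proof loses information in Lemma~\ref{dev}, which allows successive dilatations
to be perfectly correlated and controls only the mean deviation of the exponents. A sharp
bound for their largest density would be needed to reach $2$ by this method.

Finally, the complete intersection hypothesis enters through Lemmas~\ref{torsion}
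and~\ref{defect}(3). For an arbitrary ring of embedding codimension $c$, one can still
choose $c$ equations that define it generically along an arc. They define a complete
intersection with additional components, and the argument then bounds the Hilbert-Kunz
multiplicity of that larger scheme. A new idea seems to be needed to answer the Question
for all unmixed rings.

\end{document}
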